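\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE Exact Moderate and Large Deviations for the Lorentz Gas with Infinite Horizon}

\bigskip Claude. Autonomous unpublished manuscript

\bigskip\textbf{Abstract}
\end{center}

The periodic Lorentz gas is a basic deterministic model of transport. When the
horizon is infinite, the displacement at time $t$ is asymptotically normal on
the scale $\sqrt{t\ln t}$, but the normal law describes neither its tails nor
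its higher moments. We find the tail probabilities of the planar gas up to a
factor $1+o(1)$, from the central zone to distances of order $t$. They are the
sum of a normal tail and an explicit contribution of one long free flight. As an
application we obtain the asymptotics, with constants, of all moments of order
greater than two. We also find the profile of the distribution along the
corridors. These results establish for the billiard itself the strong anomalous
diffusion and the single big jump principle predicted from stochastic models.

\section{Introduction and notations}

Consider a particle which moves with unit speed in the plane and is reflected
elastically by a $\mathbb{Z}^2$-periodic array of convex scatterers. Under the
probability $\PP$, its initial position is uniform on the free part $Q$ of the
unit cell, and its initial direction is independent and uniform. We study the
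displacement
\[
X_t=\int_0^t v_s\,ds,
\]
where $v_s$ is the velocity at time $s$.

A \textit{corridor} is a maximal open strip which meets no scatterer, and the
horizon is \textit{infinite} if there is a corridor. Up to lattice translations
the corridors are finite in number. Let $\W$ be the set of unit vectors parallel
to them, with both orientations included. For $w\in\W$ let $\ell_w$ be the length
of the shortest nonzero lattice vector parallel to $w$. For a unit vector $\ee$ put
\begin{equation}\label{const}
c_w=\frac{\ell_w}{2\pi|Q|}\sum_{\mathcal{C}\parallel w}d_{\mathcal{C}}^2,\qquad
\Sigma=\sum_{w\in\W}c_w\,ww^{T},\qquad
\sigma_{\ee}^2=\sum_{w\in\W}c_w\ip{w}{\ee}^2 .
\end{equation}
The first sum is over the corridors parallel to $w$, modulo translations, and
$d_{\mathcal C}$ is the width. Write $b_t=\sqrt{t\ln t}$. Bleher (1992) predicted
that $X_t/b_t$ is asymptotically normal. Sz\'asz and Varj\'u (2007) proved this in
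discrete time, and Dolgopyat and Chernov (2009) proved it for the flow, where the
limit is $N(0,\Sigma)$.

The problem considered here is to find an explicit $N_t(x)$ with
\begin{equation}\label{goal}
\PP(\ip{X_t}{\ee}>x)=(1+o(1))N_t(x)
\end{equation}
when $x$ ranges from order $b_t$ to order $t$. The moments of $X_t$ of order
$p>2$ are determined by the far end of this range, so their asymptotics require
an estimate of this precision.

Both questions have a long history in physics. Armstead, Hunt and Ott (2003)
argued that the $p$-th moment grows with exponent $p/2$ for $p<2$ and $p-1$ for
$p>2$, a behavior called strong anomalous diffusion. Dettmann (2012) argued that
the second moment is twice that of the normal approximation. Zarfaty et al.\
(2018) and Fouxon and Ditlevsen (2019) replaced the billiard by a L\'evy walk and
found a normal core with power tails along the corridors. The latter paper puts
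the moments first in its discussion of the open problems of the model. Vezzani,
Barkai and Burioni (2019) explained tails of this kind by a single big jump, and
Zamparo (2020) proved such a principle for a one-dimensional stochastic gas.

For the billiard itself, the closest rigorous result is that of Melbourne,
P\`ene and Terhesiu (2021). They showed that the probability of being in a distant
cell $K$ after $n$ collisions is at most
\begin{equation}\label{MPT}
C\,\frac{n}{b_n^2}\,\frac{\ln|K|\,\ln\ln|K|}{1+|K|^2}.
\end{equation}
P\`ene and Terhesiu (2021, 2023) obtained error terms in the discrete local limit
theorem and a local limit theorem for the flow. B\'alint and Terhesiu (2024)
proved a generalized law of the iterated logarithm. For slowly mixing maps,
polynomial bounds on large deviations and moments are in Melbourne (2009) and
Gou\"ezel and Melbourne (2014). None of these results gives (\ref{goal}) once the
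normal approximation has failed.

For independent summands with regularly varying tails, $N_t$ is a normal tail
plus the sum of the tails of the summands; see Nagaev (1979) and, for infinite
variance, Rozovskii (1989). Mikosch and Wintenberger (2013) treated the large
deviation zone for dependent sequences. Our starting point is the argument by
which Peligrad, Sang, Zhong and Wu (2011) extended Nagaev's formula to linear
processes. They truncate at a small multiple of $x$, separate the cases of no,
one and several large summands, and bound the truncated sum by an exponential
inequality. The resulting zone is then made to overlap with a moderate deviation
zone. We apply this scheme to the excursions of the particle between returns to a
hyperbolic set, and prove (\ref{goal}) with
\begin{equation}\label{Nt}
N_t(x)=1-\Phi\Big(\frac{x}{\sigma_{\ee}b_t}\Big)+J_t(x),\qquad
J_t(x)=\frac{t}{x^2}\sum_{w:\ t\ip{w}{\ee}>x}c_w\ip{w}{\ee}^2,
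\end{equation}
where $\Phi$ is the standard normal distribution function.

Three features of the billiard require further work. The flights have infinite
variance, so the moderate zone needs a different argument. A long flight uses up
the available time and may be cut by an endpoint of $[0,t]$. Finally, long flights
come in clusters: one of length $p$ is usually followed by one of length about
$\sqrt p$.

The results are stated in Section \ref{main} and evaluated for one table in
Section \ref{num}. Section \ref{proofs} contains the proofs. The known results on
which they rely are collected in the Appendix.

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$.
The constants may depend on the table and on parameters declared fixed, but not on
$t$ or $x$. The relation $f\sim g$ means $f/g\to1$, and $E[f;B]$ is the integral
of $f$ over $B$. We set
\[
A=\sum_{w\in\W}c_w,\qquad x_t=t^{1/2}(\ln t)^{3/4}.
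\]

\section{Main Results}\label{main}

All results are proved under the following assumption.

\medskip
\textbf{Condition A.} There are finitely many scatterers modulo $\mathbb{Z}^2$,
and at least one. They are bounded and convex, have $C^3$ boundaries with positive
curvature, and have pairwise disjoint closures. There is at least one corridor.

\subsection{Tail probabilities of the displacement}

Fix $0<\varepsilon<1$ and a unit vector $\ee$ with $\sigma_{\ee}>0$. If two
corridors are not parallel, every $\ee$ qualifies. Let $\mathcal D_t$ be the set of
$x$ such that
\[
\sigma_{\ee}b_t\le x\le t\max_{w\in\W}\ip{w}{\ee},
\]
and $|x/t-\ip{w}{\ee}|\ge\varepsilon$ for each $w\in\W$ with $\ip{w}{\ee}>0$.

\begin{theorem}\label{mix}
As $t\to\infty$, uniformly in $x\in\mathcal D_t$,
\begin{equation}\label{MDLD}
\PP(\ip{X_t}{\ee}>x)=(1+o(1))\Big[1-\Phi\Big(\frac{x}{\sigma_{\ee}b_t}\Big)+J_t(x)\Big].
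\end{equation}
\end{theorem}

\begin{remark}
The excluded points $t\ip{w}{\ee}$ are the jumps of $J_t$. They correspond to
particles with no collision in $[0,t]$. Below the first of them, (\ref{MDLD})
takes a form which is the same for all tables:
\begin{equation}\label{univ}
\PP(\ip{X_t}{\ee}>z\sigma_{\ee}b_t)=(1+o(1))\Big[1-\Phi(z)+\frac{1}{2z^2\ln t}\Big].
\end{equation}
\end{remark}

\begin{corollary}\label{zones}
Let $x=z\sigma_{\ee}b_t\in\mathcal D_t$. If $z\le(2\ln\ln t)^{1/2}$, then
$\PP(\ip{X_t}{\ee}>x)\sim1-\Phi(z)$. If $z\ge(a\ln\ln t)^{1/2}$ for a fixed $a>2$,
then
\begin{equation}\label{LD}
\PP(\ip{X_t}{\ee}>x)\sim J_t(x).
\end{equation}
\end{corollary}

Theorem \ref{mix} is obtained by joining the next two results, each of which says
more in its own zone. Let $Y_t$ be the displacement along a longest collision-free
piece of the trajectory in the time interval $[0,t]$.

\begin{theorem}\label{large}
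(i) For each $\eta>0$, uniformly in $x_t\le x\le t$,
\[
\PP(|X_t-Y_t|>\eta x)=o(t/x^2).
\]
(ii) Relation (\ref{LD}) holds uniformly in $x\in\mathcal D_t$ with $x\ge x_t$.
Also $\PP(|X_t|>x)\sim At/x^2$ uniformly in $x_t\le x\le(1-\varepsilon)t$.
\newline(iii) If $f$ is continuous on the closed unit disc and vanishes near the
origin, then
\[
t\,\EE f(X_t/t)\to\sum_{w\in\W}c_w\Big(f(w)+\int_0^1f(yw)\,\frac{2\,dy}{y^3}\Big).
\]
\end{theorem}

The measure in (iii) is known in physics as the infinite density. For the moderate
zone define the bounded function
\[
\Psi(z)=-\frac1\pi\int_0^\infty s\ln s\;e^{-s^2/2}\sin(sz)\,ds .
\]

\begin{theorem}\label{moderate}
There is a real constant $\kappa_{\ee}$ with the following property. If $L_t$ is
the larger root of $L=\ln(tL)+\kappa_{\ee}$, then uniformly in $z\in\mathbb{R}$,
\begin{equation}\label{MD}
\PP\big(\ip{X_t}{\ee}>z\sigma_{\ee}\sqrt{tL_t}\big)
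=1-\Phi(z)+\frac{\Psi(z)}{L_t}+O\big((\ln t)^{-2}\big).
\end{equation}
Moreover $\Psi(z)\sim1/(2z^2)$ as $z\to\infty$.
\end{theorem}

\begin{remark}
We have $L_t=\ln t+\ln\ln t+O(1)$. A normalization of this form was proposed for
the L\'evy walk by Zarfaty et al.\ (2018). For the collision map, correction terms
in the local limit theorem were found by P\`ene and Terhesiu (2021).
\end{remark}

\subsection{Application to moments}

\begin{corollary}\label{moments}
Let $f$ be continuous on $\mathbb{R}^2$ and positively homogeneous of degree
$p>2$. Then
\[
t^{1-p}\,\EE f(X_t)\to\frac{p}{p-2}\sum_{w\in\W}c_wf(w).
\]
If $G$ has the law $N(0,\Sigma)$, the absolute moments satisfy
\[
\EE|X_t|^p\sim
\begin{cases}
\EE|G|^p\,(t\ln t)^{p/2}, & 0<p<2,\\
2A\,t\ln t, & p=2,\\
\frac{p}{p-2}\,A\,t^{p-1}, & p>2.
\end{cases}
\]
\end{corollary}

The main assertion is the one for $p>2$; the other cases are included to complete
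the picture. Dettmann (2012) reports that a proof for $p=2$ was announced by
B\'alint, Chernov and Dolgopyat, whose 2017 paper treats billiards with cusps. In
our proof each of the two terms in (\ref{univ}) supplies half of the second moment.

\subsection{The profile along a corridor}

By Theorem \ref{large}, a particle far from the origin is most likely close to one
of the rays generated by $\W$. The next result describes its distribution near
such a ray on the scale $b_t$.

\begin{theorem}\label{arms}
Let $w\in\W$, let $w^\perp$ be a unit vector orthogonal to $w$, and suppose that
$\sigma_{w^\perp}>0$. Let $I_1,I_2$ be fixed bounded intervals of positive length.
Then, uniformly in $x_t\le x\le(1-\varepsilon)t$,
\begin{multline*}
\PP\big(\ip{X_t}{w}\in x+b_tI_1,\ \ip{X_t}{w^\perp}\in b_tI_2\big)\\
\sim\frac{2c_w\,t\,b_t|I_1|}{x^3}\;
\PP\big(\sigma_{w^\perp}\sqrt{1-x/t}\;\mathcal N\in I_2\big),
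\end{multline*}
where $\mathcal N$ is a standard normal variable.
\end{theorem}

\begin{remark}
The cross section narrows as $x$ grows, because only the time $t-x$ is left for
transverse motion. Summing (\ref{MPT}) over a square of side $b_n$ at distance $x$
gives $nx^{-2}\ln x\ln\ln x$, whereas the true order for the flow is $tb_tx^{-3}$.
Theorem \ref{arms} does not, however, contain (\ref{MPT}), which concerns single
cells and discrete time. We also do not obtain exact asymptotics away from the rays.
\end{remark}

\section{A Numerical Illustration}\label{num}

Take discs of radius $0.4$ centered at the points of $\mathbb{Z}^2$. There is one
horizontal and one vertical corridor, each of width $0.2$. Thus $c_w\approx0.0128$
for the four coordinate directions, and $\EE|X_t|^4\sim8c_wt^3\approx0.102\,t^3$.
The table shows the two terms of (\ref{univ}) at $t=10^6$. These are values of the
asymptotic formula, not simulations.
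\begin{center}
\begin{tabular}{c|cccc}
$z$ & 2 & 3 & 4 & 5\\ \hline
$1-\Phi(z)$ & $2.3\cdot10^{-2}$ & $1.3\cdot10^{-3}$ & $3.2\cdot10^{-5}$ & $2.9\cdot10^{-7}$\\
$1/(2z^2\ln t)$ & $9.0\cdot10^{-3}$ & $4.0\cdot10^{-3}$ & $2.3\cdot10^{-3}$ & $1.4\cdot10^{-3}$
\end{tabular}
\end{center}
The flight term is already the larger one at three standard deviations. By
Corollary \ref{zones}, the crossing point moves only like $(2\ln\ln t)^{1/2}$.

\section{Proofs}\label{proofs}

\subsection{Preliminary estimates for long flights}

Let $T$ be the collision map. A collision has coordinates $(r,\varphi)$, the arc
length and the angle with the normal. The map $T$ preserves the probability
$d\mu=\cos\varphi\,dr\,d\varphi/(2|\partial Q|)$. The length $\tau$ of the next
flight is bounded below by some $\tau_{\min}>0$ and has mean
$\bar\tau=\pi|Q|/|\partial Q|$. The first lemma is well known (compare Sz\'asz and
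Varj\'u, 2007, Proposition 6). We recall the argument because its geometry is used
again.

\begin{lemma}\label{flight}
Apart from a null set, each sufficiently long flight crosses a corridor at a small
angle $\vartheta>0$ with some $w\in\W$, called its type. If $d$ is the width of the
corridor, then $\tau=d/\vartheta+O(1)$. Moreover,
\begin{equation}\label{mutail}
\mu(\tau>u,\ \text{type }w)=\bar\tau c_wu^{-2}+O(u^{-3}).
\end{equation}
\end{lemma}

\textbf{Proof.} Modulo translations, a sequence of flights with lengths tending to
infinity has a subsequence converging to a line which enters no scatterer. This
line has a rational direction. It lies in a maximal closed strip of such lines,
possibly of width zero. Each edge of the strip is touched from outside by
scatterers, periodically with some period $\ell$. A nearly parallel segment just
outside an edge cannot pass such a point of contact, so it has length at most
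$\ell+1$. Hence the strip has positive width, the flight crosses it, and the flight
ends within $\ell+1$ of each of the two crossing points. This proves the first
assertions.

The measure $2|\partial Q|\mu$ is the product of the transverse width of a beam of
parallel rays and the angle. Modulo translations, the rays which cross a given
corridor from a given side at angle $\vartheta$ with $w$ form a beam of width
$\ell_w\sin\vartheta$. Integration over $0<\vartheta<d/u+O(u^{-2})$, summed over the
two sides and the corridors, gives (\ref{mutail}). $\lozenge$

\medskip
The next lemma controls the clusters. Estimates of this kind appear in Sz\'asz and
Varj\'u (2007, Lemma 16), at the scale $p^{4/5}$, and in Dolgopyat and Chernov
(2009), who use standard pairs as we do. Theorem \ref{arms} needs the scale $p^{1/2}$.

\begin{lemma}\label{cluster}
For $p\ge1$, $k\ge1$ and $u>0$,
\[
\mu\Big(p\le\tau<p+1,\ \sum_{1\le|j|\le k}\tau\circ T^j>u\Big)
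\ll p^{-3}\Big(p^{-3/5}+\frac{p}{u^2}+\frac{k^2p^{2/5}}{u}\Big).
\]
\end{lemma}

\textbf{Proof.} We may take $p$ large and, by time reversal, consider only $j>0$.
Write $\tau_j=\tau\circ T^j$. By Lemma \ref{flight}, the flights in question belong
to parallel beams of width $O(1/p)$, whose angles $\vartheta\asymp1/p$ lie in
finitely many intervals of length $O(p^{-2})$. Let $\mathsf m$ be the uniform
probability on one such beam. It suffices to show that, after discarding a set of
rays of measure $O(\vartheta^{3/5})$,
\begin{equation}\label{beam}
\mathsf m(\tau_1>v)\ll\vartheta^{-1}v^{-2},\qquad
\mathsf m(\tau_j>v)\ll\vartheta^{-2/5}v^{-1}\quad(j\ge2),
\end{equation}
for all $v>0$. Indeed, we then use the first bound with $v=u/2$ and the second with
$v=u/(2k)$.

\textit{The first collision.} The beam lands at depth $O(\vartheta)$ beyond the edge
of the corridor. It therefore lands on scatterers which touch this edge, and it
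lights a bounded number of arcs. Let $\alpha$ be the angle between the edge and the
tangent at the point of impact, taken positive on the side facing the beam. The
depth is comparable to $\alpha^2$, so $-\vartheta\le\alpha\le C\vartheta^{1/2}$. The
collision angle satisfies $\cos\varphi_1=\sin(\alpha+\vartheta)$, and the reflected
ray makes the angle $\psi=2\alpha+\vartheta$ with the edge. On each arc,
\begin{equation}\label{dens}
d\mathsf m=\frac{\cos\varphi_1\,dr_1}{\ell_w\sin\vartheta}
\ll\vartheta^{-1}(\psi+\vartheta)\,d\psi .
\end{equation}
Discard the rays with $\psi<\vartheta^{4/5}$. They have measure
$O(\vartheta^{3/5})$. For the others $\psi\asymp\alpha$, so they return to the edge
within a distance $O(\psi)<\tau_{\min}$. They then cross the corridor, and
$\tau_1\asymp1/\psi$. Now (\ref{dens}) gives the first bound in (\ref{beam}).

\textit{The second collision.} The reflected rays form diverging fronts and land on
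scatterers touching the opposite edge. For each integer $q$, boundedly many of these
scatterers are at a distance in $[q,q+1)$. The rays which reach them have
$\psi\asymp1/q$, so $q\ge c\vartheta^{-1/2}$. The rays of a diverging front do not
cross, and only boundedly many neighbors can cast a shadow on a given scatterer.
Hence each scatterer receives a bounded number of arcs. As at the first collision,
$\cos\varphi_2\ll\psi^{1/2}\ll q^{-1/2}$. Divergence also gives
$\cos\varphi_2\,|dr_2|\ge\tau_1|d\psi|$. By (\ref{dens}), the density of the image
of $\mathsf m$ with respect to $r_2$ is
\begin{equation}\label{dens2}
O(\vartheta^{-1}q^{-2}\cos\varphi_2).
\end{equation}
In particular, it is bounded.

\textit{Later collisions.} We use the terminology of Theorem \ref{growth}. At the
first collision the beam traces unstable curves whose slope $d\varphi/dr$ is the
curvature of the scatterer. On each homogeneity strip $\ln\cos\varphi_1$ is uniformly
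H\"older with exponent $1/3$. Thus, after cutting along the strips, the retained rays
form a standard family. Let $\mathcal G$ be its image at the second collision. The
quantity $\mathcal Z(\mathcal G)$ is at most the sum, over the curves of
$\mathcal G$, of the maximal density with respect to $r_2$.

First ignore the cuts along the strips at the first collision. In the strip of index
$h$ we have $\cos\varphi_2\asymp h^{-2}$, so (\ref{dens2}) bounds the sum by
\[
C\sum_{q\ge c\vartheta^{-1/2}}\ \sum_{h\ge cq^{1/4}}\vartheta^{-1}q^{-2}h^{-2}
\ll\vartheta^{-3/8}.
\]
Since $\cos\varphi_1\ge c\vartheta^{4/5}$, there are $O(\vartheta^{-2/5})$ ignored
cuts. Each adds one curve with bounded density. Therefore
$\mathcal Z(\mathcal G)\ll\vartheta^{-2/5}$, and by Theorem \ref{growth} the same
bound holds uniformly for all later images.

Along an unstable curve $W$ the outgoing direction turns monotonically, at a rate
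bounded below, and through a bounded total angle. By Lemma \ref{flight}, $\tau>v$
forces this direction to be within $O(1/v)$ of $\W$. Hence $W\cap\{\tau>v\}$ has
length $O(1/v)$. Consequently
$\mathsf m(\tau_j>v)\ll\mathcal Z(T^{j-2}\mathcal G)/v$ for $j\ge2$, which completes
the proof of (\ref{beam}). $\lozenge$

\subsection{Preliminary approximations}

We use the symbolic model $(\Omega,F,P,\pi,\nu)$ of Theorem \ref{young}, and write
$E$ for expectation under $P$. The $\nu(\omega_i)$ flights which start from
$\pi F^i\omega$ form the $i$-th \textit{excursion}. Let $R(\omega)$ be the duration
of excursion $0$. Then $\bar R=ER=\bar\tau E\nu$.

For each symbol $a$ fix one reference excursion with $\omega_0=a$. Let $\rho(a)$ be
its duration. Let $\tau^*(a)$ and $w(a)$ be the length and the type of a longest
flight in it, the type being chosen arbitrarily if this flight is short. Put
$\rho^\circ=\rho-\tau^*$. Let $Z(a)\in\mathbb{Z}^2$ be the translation which takes
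the first scatterer of the excursion to the last. A subscript $i$ means evaluation at
$\omega_i$, and the subscript $0$ is omitted except in $w_0$.

By (Y2), the collision points and times of any excursion are within $O(1)$ of those
of its reference excursion. In particular $R=\rho+O(1)$. The displacement over a
block of consecutive excursions is $\sum Z_i+O(1)$, and $EZ=0$ by (Y1) and time
reversal. By Lemma \ref{flight}, the displacement over any part of excursion $0$ of
duration $u$ is
\begin{equation}\label{straight}
uw_0+O(\rho^\circ+1).
\end{equation}
In particular $Z=\tau^*w_0+O(\rho^\circ+1)$.

\begin{lemma}\label{marks}
Put $H(p,u)=\min\{1,\ p^{-3/5}+pu^{-2}+p^{0.41}u^{-1}\}$. For $p,u\ge1$,
\begin{gather}
P(p\le\tau^*<p+1,\ \rho^\circ>u)\ll p^{-3}H(p,u),\label{loc}\\
P(\rho^\circ>u)\ll u^{-5/2},\qquad E[\rho;\rho^\circ>u]\ll u^{-3/2},\label{rest}\\
P(\tau^*>u,\ w_0=w)=\bar Rc_wu^{-2}+O(u^{-5/2}).\label{star}
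\end{gather}
Consequently $P(\rho>u)\ll u^{-2}$ and, for every unit vector $\ee$,
\begin{equation}\label{Ztail}
P(\pm\ip{Z}{\ee}>u)=\tfrac12\bar R\sigma_{\ee}^2u^{-2}+O(u^{-2.1}).
\end{equation}
\end{lemma}

\textbf{Proof.} Fix $D$ with $P(\nu>D\ln p)\ll p^{-10}$. By (Y1), the probability
that an excursion visits a set $B$ of collisions is at most $\mu(B)E\nu$. So
(\ref{mutail}) gives $P(p\le\tau^*<p+1)\ll p^{-3}$, and Lemma \ref{cluster} with
$k=\lceil D\ln p\rceil+1$ gives (\ref{loc}).

If $\rho^\circ>u$ and $\nu\le D\ln u$, then $\tau^*\ge p_0=\lfloor u/(D\ln u)\rfloor$.
For large $u$,
\begin{align*}
\sum_{p\ge p_0}p^{-3}H(p,u)&\ll p_0^{-2.6}+p_0^{-1}u^{-2}+p_0^{-1.59}u^{-1}\ll u^{-5/2},\\
\sum_{p\ge p_0}p^{-2}H(p,u)&\ll p_0^{-1.6}+u^{-2}\ln u+p_0^{-0.59}u^{-1}\ll u^{-3/2}.
\end{align*}
The first line gives the first bound in (\ref{rest}), and hence
$E[\rho^\circ;\rho^\circ>u]\ll u^{-3/2}$. The second line, together with
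$E[\tau^*;\nu>D\ln u]\ll\|\tau^*\|_{3/2}u^{-10/3}$, gives the same bound for
$E[\tau^*;\rho^\circ>u]$.

By (Y1) and (\ref{mutail}), the mean number of flights of type $w$ and length greater
than $u$ in the reference excursion is $\bar Rc_wu^{-2}+O(u^{-3})$. Apart from the
longest flight there are at most $u^{-1}\rho^\circ I(\rho^\circ>u)$ of them. This
proves (\ref{star}). Finally, $P(\rho^\circ>u^{0.85})\ll u^{-2.1}$, and outside this
event $Z=\tau^*w_0+O(u^{0.85})$. Thus (\ref{Ztail}) follows from (\ref{star}) and
$c_w=c_{-w}$. $\lozenge$

\medskip
The next lemma supplies the exponential inequality for truncated sums. Its proof is
Gordin's martingale approximation.

\begin{lemma}\label{maxi}
Let $g$ be a real function of one symbol with $Eg=0$, and let
$G_n=\max_{0\le j<k\le n}|\sum_{j<i\le k}g(\omega_i)|$. For fixed $1<p\le2$,
\begin{equation}\label{Lp}
\|G_n\|_p\ll n^{1/p}\|g\|_p .
\end{equation}
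There is $C$, depending only on the model, such that if $|g|\le h$ and $u\ge Ch$, then
\begin{equation}\label{FN}
P(G_n>u)\le2\Big(\frac{CnEg^2}{uh}\Big)^{u/(Ch)}.
\end{equation}
\end{lemma}

\textbf{Proof.} By (\ref{gap}), the function $\chi=\sum_{k\ge1}\mathcal L^kg$
satisfies $|\chi|\ll E|g|$. Put $\tilde g=g+\chi-\chi\circ F$. Then
$\mathcal L\tilde g=0$, so $\tilde g\circ F^n,\dots,\tilde g\circ F$ are martingale
differences in this order. Their conditional variances are at most
$\sup\mathcal L(\tilde g^2)\ll Eg^2$. The sums of $g$ and $\tilde g$ over an interval
of indices differ by $O(E|g|)$. Both assertions now follow from Theorem
\ref{mart}. $\lozenge$

\medskip
We also need the characteristic function beyond its leading term. The perturbation
argument is standard; see Aaronson and Denker (2001) and B\'alint and Gou\"ezel (2006).

\begin{lemma}\label{charf}
Fix a unit vector $\ee$. There are $\kappa\in\mathbb{R}$, $\theta_1<1$ and a function
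$\lambda$ such that, for small $|s|$ and all $k\ge0$,
\begin{gather*}
E\exp\Big(\ii s\sum_{j=1}^k\ip{Z_j}{\ee}\Big)=\lambda(s)^k(1+O(|s|))+O(|s|\theta_1^k),\\
\ln\lambda(s)=\bar R\sigma_{\ee}^2s^2\ln|s|-\kappa s^2+O(|s|^{2.1}).
\end{gather*}
\end{lemma}

\textbf{Proof.} Put $\zeta=\ip{Z}{\ee}$ and $\mathcal L_sf=\mathcal L(e^{\ii s\zeta}f)$.
Since $E|\zeta|^{3/2}<\infty$, (\ref{gap}) gives
$\mathcal L_s=\mathcal L+\ii s\mathcal L(\zeta\,\cdot)+O(|s|^{3/2})$ in operator norm.
The simple eigenvalue $1$ of $\mathcal L$ therefore continues to an eigenvalue
$\lambda(s)$. Its projection changes by $O(|s|)$, and the rest of the spectrum stays
in a disc of radius less than one. Applying this to $E\mathcal L_s^k1$ gives the first
formula. The eigenfunction with $Ef_s=1$ has the form
$f_s=1+\ii sf'+O(|s|^{3/2})$, with $f'$ real and bounded. Hence
\[
\lambda(s)=Ee^{\ii s\zeta}+E(e^{\ii s\zeta}-1)(f_s-1)
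=Ee^{\ii s\zeta}-s^2E(\zeta f')+O(|s|^{5/2}).
\]
For $s>0$, integration by parts, $E\zeta=0$ and (\ref{Ztail}) give, with a real
constant $c$,
\begin{align*}
1-E\cos s\zeta&=s\int_0^\infty\sin(su)P(|\zeta|>u)\,du\\
&=-\bar R\sigma_{\ee}^2s^2\ln s+cs^2+O(s^{2.1}),\\
E\sin s\zeta&=s\int_0^\infty(\cos su-1)[P(\zeta>u)-P(\zeta<-u)]\,du=O(s^{2.1}).
\end{align*}
Here we used $\int_s^\infty v^{-2}\sin v\,dv=-\ln s+\text{const}+O(s^2)$ for the main
term, and $|\sin v-v|\ll\min(v,v^3)$ for the remainder in (\ref{Ztail}). Take
logarithms and note that $\lambda(-s)=\overline{\lambda(s)}$. $\lozenge$

\medskip
We now pass to continuous time. From here on
\[
n=\lceil t/\tau_{\min}\rceil+1,\qquad m=\lfloor t^{1/2}\rfloor,\qquad
P_a=P(\,\cdot\mid\omega_0=a).
\]
Let $V^+(u)$ be the displacement during the $u$ units of time which follow excursion
$0$. Let $V^-(u)$ be the displacement during the $u$ units which precede it.

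\begin{lemma}\label{clock}
Uniformly in the symbol $a$ and in $u,u^-,u^+\in[0,t]$, the following hold.
\newline(i) $P_a\big(|V^\pm(u)-\sum_{m<i\le u/\bar R}Z_{\pm i}|>t^{0.45}\big)\ll t^{-0.1}$.
\newline(ii) $P_a(|V^\pm(u)|>v)\ll(b_t/v)^{3/2}$ for $v>0$.
\newline(iii) Along any sequence with $t\to\infty$ and $(u^-+u^+)/t\to\gamma$, the law
of $(V^-(u^-)+V^+(u^+))/b_t$ under $P_a$ converges to $N(0,\gamma\Sigma)$.
\end{lemma}

\textbf{Proof.} The two signs are treated alike. By (\ref{psi}), $P_a\le CP$ on events
determined by $(\omega_i)_{i\ge1}$.

(i) Put $R_k=\sum_{i=1}^kR\circ F^i$. By (Y2), the bounded function $R-\rho$ is within
$C\theta^j$ of a function of $(\omega_i)_{|i|\le j}$. So its covariances decay
exponentially, by (\ref{psi}), and $R_k$ is within $O(1)$ of a function of
$(\omega_i)_{i\ge1}$. Applying (\ref{Lp}) to $\rho-E\rho$ with $p=1.9$, we obtain
\[
P_a(|R_k-k\bar R|>t^{3/4})\ll t^{-0.4}\qquad(k\le2n).
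\]
Since $R_k$ increases with $k$, the number of excursions completed within time $u$ is
$u/\bar R+O(t^{3/4})$, outside an event of probability $O(t^{-0.4})$. When this holds,
the difference in (i) is bounded by a constant multiple of the maximal sums of the
$Z_i$ and the largest $\rho_i$ over two deterministic intervals of $O(t^{3/4})$
indices. By (\ref{Lp}) with $p=1.9$, these exceed $ct^{0.45}$ with probability
$O(t^{0.75-0.855})$.

(ii) We have $|V^+(u)|\le\max_{k\le n}|\sum_{i=1}^kZ_i|+\max_{1\le i\le n}\rho_i+C$.
Split $Z$ according to whether $\rho\le\sqrt n$, and center the two parts. Apply
(\ref{Lp}) with $p=2$ to the first part and with $p=3/2$ to the second. The resulting
bounds are $O(\sqrt{n\ln n})$ and $O(\sqrt n)$. Also
$\|\max_{1\le i\le n}\rho_i\|_{3/2}\ll\sqrt n$. Markov's inequality gives (ii).

(iii) By (\ref{psi}), used twice, the joint law of the two sums in (i) under $P_a$ is
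within $O(\theta^m)$ in total variation of the product of their laws under $P$. By
Lemma \ref{charf}, the characteristic function of a sum of $k\le n$ terms at
$s\ee/b_t$ is $\exp(-k\bar R\sigma_{\ee}^2s^2/(2t))+o(1)$. $\lozenge$

\medskip
A pair $(\omega,s)\in\Omega\times\mathbb{R}$ defines the trajectory whose excursion $0$
starts at time $t_0=s$. Let $t_i$ be the starting time of excursion $i$, and put
$d\MM=dP\,ds/\bar R$. By (Y1), the stationary law $\PP$ is realized as the restriction
of $\MM$ to $\{t_0\le0<t_1\}$. In particular, the law of $\omega$ under $\PP$ is
$R\,dP/\bar R\le C\rho\,dP$. Invariance of $P$ gives, for $g\ge0$,
\begin{equation}\label{campbell}
\EE\sum_{i\in\mathbb{Z}}g(F^i\omega,t_i)=\int g\,d\MM .
\end{equation}

Let $\mathcal H$ be the set where excursion $0$ meets $[0,t]$. For given $\omega$, this
confines $s$ to an interval of length $t+R$. By Lemma \ref{marks}, for $1\le u\le t$,
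\begin{equation}\label{meet}
\MM(\mathcal H,\ \rho>u)\ll tu^{-2},\qquad\MM(\mathcal H,\ \rho^\circ>u)\ll tu^{-5/2}.
\end{equation}
Let $y$ be the length of $[s,s+\tau^*]\cap[0,t]$, and let $y_i$ be the same quantity
for excursion $i$. For $1\le u<t$, we have $y>u$ exactly when $\tau^*>u$ and
$u-\tau^*<s<t-u$. Hence (\ref{star}) gives
\begin{align}
\MM(y>u,\ w_0=w)&=\bar R^{-1}E[(t-u)+(\tau^*-u);\ \tau^*>u,\ w_0=w]\nonumber\\
&=c_w\Big(\frac{t-u}{u^2}+\frac1u\Big)+O(tu^{-5/2})
=\frac{c_wt}{u^2}+O(tu^{-5/2}).\label{intensity}
\end{align}

The following proposition plays the role of the decomposition in Section 4.1 of
Peligrad et al.\ (2011). Given $\delta$ and $x$, call excursion $i$ \textit{long} if
$\rho_i>\delta x$. Let $N$ be the number of long excursions which meet $[0,t]$. Let
$X_t'$ be the displacement accumulated in $[0,t]$ during the other excursions.

\begin{proposition}\label{key}
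Fix $\eta>0$. For every sufficiently small fixed $\delta>0$, uniformly in
$x_t\le x\le t$,
\[
\EE N(N-1)+\PP(|X_t'|>\eta x)\ll t^2/x^4 .
\]
\end{proposition}

\textbf{Proof.} Under $\PP$, only excursions $0,\dots,n$ can meet $[0,t]$. By
(\ref{psi}), excursions $i<j$ are both long with probability $O(x^{-4})$ if $i\ge1$,
and $O(x^{-3})$ if $i=0$. Therefore $\EE N(N-1)\ll t^2x^{-4}+tx^{-3}\ll t^2x^{-4}$.

If $N\le1$, the complete excursions counted in $X_t'$ form at most two blocks, and at
most two incomplete ones are counted. Hence
\[
|X_t'|\le\max_{k\le n}\Big|\sum_{i=1}^kZ_iI(\rho_i\le\delta x)\Big|+2\delta x+C .
\]
The summands have mean $O(1/x)$, and $n/x=o(x)$. They are bounded by $2\delta x$ and
have second moment $O(\ln t)$. Apply (\ref{FN}) to their centered coordinates. For
small $\delta$, the maximum exceeds $\eta x/2$ with probability
$O((t\ln t/x^2)^{c\eta/\delta})$, where $c>0$ does not depend on $\delta$. Since
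$x\ge x_t$, we have $t\ln t/x^2\le(t/x^2)^{1/3}$. It remains to require
$c\eta/\delta\ge6$. $\lozenge$

\subsection{Proof of Theorem \ref{large}}

Fix a small $\eta$, and let $\delta<\eta$ be as in Proposition \ref{key}. If $N=1$,
put $Y=y_iw_i$, where $i$ is the long excursion which meets $[0,t]$. Otherwise put
$Y=0$. By Proposition \ref{key}, (\ref{campbell}) and (\ref{meet}), the following hold
outside an event of probability $O(t^2x^{-4}+tx^{-5/2})=o(t/x^2)$: we have $N\le1$ and
$|X_t'|\le\eta x$, and $\rho_i^\circ\le\delta x$ for all excursions which meet $[0,t]$.

In that case (\ref{straight}) gives $|X_t-Y|\le\eta x+C\delta x$ for large $t$, with
$C$ independent of $\delta$. Also, every flight meeting $[0,t]$, other than the longest
flight of the long excursion, is shorter than $2\delta x$. Hence $|Y_t-Y|\le C\delta x$.
Choosing $\delta$ with $C\delta\le\eta$, we obtain
\begin{equation}\label{XY}
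\PP(|X_t-Y|>2\eta x)+\PP(|Y_t-Y|>\eta x)=o(t/x^2).
\end{equation}
This proves (i), since $\eta$ is arbitrary.

An excursion with $y_i>\delta x$ is long and meets $[0,t]$. By (\ref{campbell}) and
$\EE[N;N\ge2]\le\EE N(N-1)$, uniformly in Borel sets $B\subset\{|v|>\delta x\}$,
\begin{equation}\label{lawY}
\PP(Y\in B)=\MM(yw_0\in B)+O(t^2/x^4).
\end{equation}
Let $x'=(1\pm2\eta)x$ with $4\eta<\varepsilon$. Since $y\le t$, relations
(\ref{intensity}) and (\ref{lawY}) give $\PP(\ip{Y}{\ee}>x')=J_t(x')+o(t/x^2)$. For
$x\in\mathcal D_t$, the sums defining $J_t(x')$ and $J_t(x)$ have the same nonempty set
of indices. So $J_t(x')=(1\pm2\eta)^{-2}J_t(x)\asymp t/x^2$. Now (\ref{LD}) follows from
(\ref{XY}) by letting $t\to\infty$ and then $\eta\to0$. The second assertion of (ii)
follows in the same way from $\PP(|Y|>x')=At/x'^2+o(t/x^2)$, which holds for $x'<t$.

For (iii) take $x=t$. By (\ref{intensity}), $t\,\MM(y/t>v,\ w_0=w)\to c_wv^{-2}$ for
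$0<v<1$. This is the tail of the measure with density $2c_wv^{-3}$ on $(0,1)$ and an
atom $c_w$ at $1$. Suppose that $f$ vanishes on the disc of radius $2v_0$, and take
$2\eta<v_0$. By (\ref{lawY}), $t\,\EE f(Y/t)$ has the limit stated in (iii). By
(\ref{XY}), replacing $Y$ with $X_t$ changes this quantity by at most $o(1)$ plus
$t\,\PP(|Y|>v_0t)$ times the modulus of continuity of $f$ at $2\eta$. As
$t\,\PP(|Y|>v_0t)\to Av_0^{-2}$, we finish by letting $\eta\to0$. $\lozenge$

\subsection{Proof of Theorem \ref{moderate}}

Put $S=\sum_{m<i\le t/\bar R}\ip{Z_i}{\ee}$. Under $\PP$ we have
$|X_t-V^+(t)|\le2R$ and $\PP(R>t^{0.45})\ll t^{-0.45}$. The law of $\omega$ is dominated
by a mixture of the $P_a$ with finite total mass. So Lemma \ref{clock}(i) gives
\begin{equation}\label{XS}
\PP(|\ip{X_t}{\ee}-S|>3t^{0.45})\ll t^{-0.1}.
\end{equation}
The density $R/\bar R$ is within $C\theta^{m/2}$ of a function of
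$(\omega_i)_{|i|\le m/2}$. By (\ref{psi}), the laws of $S$ under $\PP$ and $P$
therefore differ by $O(\theta^{m/2})$ in total variation. Since $\Phi$ and $\Psi$ have
bounded derivatives, (\ref{XS}) shows that it suffices to prove (\ref{MD}) for $S$
under $P$.

Take $\kappa_{\ee}=2\ln\sigma_{\ee}+2\kappa/(\bar R\sigma_{\ee}^2)$, with $\kappa$ from
Lemma \ref{charf}. Write $L=L_t$ and $\beta=\sigma_{\ee}\sqrt{tL}$, so that
$\ln\beta+\kappa/(\bar R\sigma_{\ee}^2)=L/2$. The sum $S$ has $k=t/\bar R+O(t^{1/2})$
terms. For $|s|\le L^2$, Lemma \ref{charf} gives
\[
k\ln\lambda(s/\beta)=-\frac{s^2}{2}+\frac{s^2\ln|s|}{L}+O(t^{-0.04}|s|).
\]
In this range $\ln|s|\le L/8$ for large $t$. Expanding the exponential, we obtain
\[
\Big|Ee^{\ii sS/\beta}-e^{-s^2/2}\Big(1+\frac{s^2\ln|s|}{L}\Big)\Big|
\ll L^{-2}|s|e^{-s^2/8}+|s|\theta_1^k .
\]
The function $s^2\ln|s|\,e^{-s^2/2}$ and its first two derivatives are integrable. So
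it is the Fourier transform of a bounded, even, integrable function with integral zero.
By Fourier inversion, the integral of that function over $(z,\infty)$ is $\Psi(z)$.
Lemma \ref{esseen} with $K=L^2$ now gives (\ref{MD}).

Finally, put $g(s)=s\ln s\,e^{-s^2/2}$. Two integrations by parts give
\[
\Psi(z)=\frac{1}{\pi z^2}\int_0^\infty g''(s)\sin(sz)\,ds .
\]
Here $g''(s)$ is $s^{-1}I(s<1)$ plus an integrable function. By the Dirichlet integral
and the Riemann--Lebesgue lemma, the last integral tends to $\pi/2$. $\lozenge$

\subsection{Proof of Theorem \ref{mix}}

Write $x=z\sigma_{\ee}b_t$. If $x\ge x_t$, then $z\ge c(\ln t)^{1/4}$ and
$J_t(x)\asymp1/(z^2\ln t)\gg z^{-6}$. So $1-\Phi(z)=o(J_t(x))$, and Theorem
\ref{large}(ii) applies.

If $x\le x_t$, then $1\le z\ll(\ln t)^{1/4}$ and $J_t(x)=1/(2z^2\ln t)$. Apply
(\ref{MD}) at $z'=z(\ln t/L_t)^{1/2}$. Since $z^2-z'^2\to0$ uniformly, we have
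$1-\Phi(z')\sim1-\Phi(z)$. The error $(\ln t)^{-2}$ is $o(J_t(x))$. Along sequences
with $z\to\infty$ we have $\Psi(z')/L_t\sim J_t(x)$. Along sequences with $z$ bounded,
both $\Psi(z')/L_t$ and $J_t(x)$ are $o(1-\Phi(z))$. Every sequence has a subsequence of
one of these two kinds, so (\ref{MDLD}) holds uniformly. $\lozenge$

\subsection{Proof of Corollary \ref{zones}}

On $\mathcal D_t$, the ratio $(1-\Phi(z))/J_t(x)$ is comparable to
$ze^{-z^2/2}\ln t$, which decreases in $z\ge1$. This expression tends to infinity at
$z=(2\ln\ln t)^{1/2}$, and to zero at $z=(a\ln\ln t)^{1/2}$ if $a>2$. $\lozenge$

\subsection{Proof of Corollary \ref{moments}}

Let $p>2$. By Theorem \ref{large}(ii) and monotonicity, $\PP(|X_t|>x)\ll t/x^2$ for
$x_t\le x\le t$. Hence, with a constant independent of $\eta\in(0,1)$,
\[
\EE[|X_t|^p;\ |X_t|\le\eta t]\ll x_t^p+\eta^{p-2}t^{p-1},
\]
and $x_t^p=o(t^{p-1})$. Apply Theorem \ref{large}(iii) to $f$ multiplied by a continuous
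cutoff which vanishes near the origin and equals one outside the disc of radius $\eta$.
Then let $\eta\to0$. The constant is $1+\int_0^12y^{p-3}dy=p/(p-2)$.

Let $p=2$ and $\sigma_{\ee}>0$. We integrate $2x\,\PP(|\ip{X_t}{\ee}|>x)$, using
(\ref{MD}) on $[0,\sigma_{\ee}b_t]$ and (\ref{univ}) on $[\sigma_{\ee}b_t,\eta t]$, for
a small fixed $\eta$. The normal terms give $(1+o(1))\sigma_{\ee}^2b_t^2$. The flight
terms give
\[
(1+o(1))\int_{\sigma_{\ee}b_t}^{\eta t}\frac{2\sigma_{\ee}^2t}{x}\,dx
\sim\sigma_{\ee}^2\,t\ln t .
\]
The range $[\eta t,t]$ contributes $O(t)$. Summing over an orthonormal basis whose two
vectors have $\sigma_{\ee}>0$, we obtain $\EE|X_t|^2\sim2At\ln t$.

In particular $X_t/b_t$ is bounded in $L^2$. It converges in law to $G$, because
(\ref{MD}) holds for a dense set of directions. Uniform integrability gives the case
$p<2$. $\lozenge$

\subsection{Proof of Theorem \ref{arms}}

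Let $B$ be the event in the theorem and put $q_t=tb_t/x^3$. Both $t^2x^{-4}$ and
$tx^{-5/2}$ are $o(q_t)$, the latter because $\sqrt x\le\sqrt t=o(b_t)$. It suffices to
consider sequences along which $1-x/t\to\gamma\in[\varepsilon,1]$.

On $B$ we have $|X_t|>x/2$ for large $t$. Fix $\delta<1/2$ as in Proposition \ref{key}
for $\eta=1/2$. That proposition and (\ref{campbell}) give
\begin{equation}\label{red}
\PP(B)=\EE[N;B]+o(q_t)=\MM(\mathcal H\cap B,\ \rho>\delta x)+o(q_t).
\end{equation}
Let $u^-$ and $u^+$ be the lengths of the parts of $[0,t]$ to the left and to the right
of $[s,s+\tau^*]$. They depend only on $(\omega_0,s)$, and $u^-+u^+=t-y$. Put
$V=V^-(u^-)+V^+(u^+)$. The speed is one, so (\ref{straight}) gives, on $\mathcal H$,
\begin{equation}\label{split}
|X_t-yw_0-V|\le C_0(\rho^\circ+1).
\end{equation}

\textit{Step 1: the cluster around the long flight is negligible.} For fixed
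$0<\eta<1$ put $h(y)=\max(\sqrt t,\eta|y-x|)$. We claim that
\begin{equation}\label{bad}
\MM(\mathcal H,\ \rho^\circ>h(y))\ll tx^{-5/2}.
\end{equation}
The part with $|y-x|>\varepsilon x/2$ is covered by (\ref{meet}). On the remaining part
$x/2\le y\le3x/2$ and $y<t$. For given $\omega$, the image of $ds$ under $s\mapsto y$,
restricted to $(0,t)$, is at most $2I(y<\tau^*)\,dy$ plus an atom of mass $t$ at
$\tau^*$. For $p\ge x/3$,
\[
\int_{x/3}^{2x}H(p,h(y)/2)\,dy\ll xp^{-3/5}+pt^{-1/2}+p^{0.41}\ln x\ll px^{-1/2}.
\]
By (\ref{loc}), the continuous part contributes at most
$C\sum_{p\ge x/3}p^{-2}x^{-1/2}\ll x^{-3/2}\le tx^{-5/2}$. The atom contributes at most
\[
Ct\sum_{x/3\le p\le2x}p^{-3}H(p,h(p)/2)\ll tx^{-3}x^{1/2},
\]
by the same computation with $p\asymp x$. This proves (\ref{bad}).

\textit{Step 2: the long flight covers the distance $x+O(b_t)$.} Use (\ref{bad}) with
a fixed $\eta\le1/(2C_0)$. On $\mathcal H\cap B\cap\{\rho^\circ\le h(y)\}$, relation
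(\ref{split}) gives
\[
|y-x|\le|yw_0-xw|\le|V|+Cb_t+|y-x|/2 .
\]
Thus, for a large constant $K$, the inequality $|y-x|>Kb_t$ forces $|V|\ge|y-x|/4$.
Given $(\omega_0,s)$, this has probability $O((b_t/|y-x|)^{3/2})$, by Lemma
\ref{clock}(ii).

The condition $\mathcal H$ implies $-\rho-C\le s\le t$. So the part of (\ref{red}) with
$|y-x|>\varepsilon x/2$ is $O(tx^{-2}(b_t/x)^{3/2})+o(q_t)=o(q_t)$. By
(\ref{intensity}), $\MM(|y-x|\le v)\ll tvx^{-3}$ for $b_t\le v\le\varepsilon x/2$.
Summing over dyadic ranges of $|y-x|$, we find that the part of (\ref{red}) with
$|y-x|>Kb_t$ is at most
\begin{equation}\label{far}
(CK^{-1/2}+o(1))q_t,
\end{equation}
where $C$ does not depend on $K$.

\textit{Step 3: the main term.} On $\{|y-x|\le Kb_t\}$ the conditions $\mathcal H$ and
$\rho>\delta x$ hold automatically for large $t$. Consider the restriction of
$q_t^{-1}\MM$ to this set. By (\ref{intensity}), the image of this measure under
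$(w_0,\xi)$, where $\xi=(y-x)/b_t$, converges to the measure which equals
$2c_{w'}\,d\xi$ on $\{w'\}\times[-K,K]$. By Lemma \ref{clock}(iii), the conditional law
of $V/b_t$ given $(\omega_0,s)$ converges uniformly to the law $N(0,\gamma\Sigma)$ of a
vector $G_\gamma$. Moreover $\rho^\circ/b_t\to0$ in measure, since (\ref{bad}) holds for
every fixed $\eta$.

Now use (\ref{split}). The types $w_0\ne w$ do not contribute to $B$ in the limit,
because $x/b_t\to\infty$. For $w_0=w$, the difference between $(X_t-xw)/b_t$ and
$\xi w+V/b_t$ tends to zero in measure. The boundary of the limiting rectangle has
measure zero. Hence
\[
q_t^{-1}\MM(B,\ |y-x|\le Kb_t)\to
2c_w\int_{-K}^{K}\PP\big(\xi+\ip{G_\gamma}{w}\in I_1,\ \ip{G_\gamma}{w^\perp}\in I_2\big)\,d\xi .
\]
As $K\to\infty$, the right side tends to $2c_w|I_1|\,\PP(\ip{G_\gamma}{w^\perp}\in I_2)$,
which is positive. Together with (\ref{red}) and (\ref{far}), this proves the
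theorem. $\lozenge$

\section{Appendix}

Two known results on dispersing billiards are used. The first is the tower of Young
(1998), constructed for infinite horizon by Chernov (1999); see also Melbourne, P\`ene
and Terhesiu (2021, Section 2). We state it for the natural extension of the return map.
Property (Y2) expresses the uniform contraction along stable leaves and, backward in
time, along unstable leaves.

\begin{theorem}\label{young}
Under Condition A there are a countable alphabet $\mathcal A$, a probability $P$ on
$\Omega=\mathcal A^{\mathbb{Z}}$ invariant under the shift $F$, a function
$\nu:\mathcal A\to\mathbb{N}$, a map $\pi$ from $\Omega$ to the collisions with one
scatterer, and constants $C$ and $\theta<1$, such that the following hold outside a null
set.

(Y1) We have $\pi F\omega=T^{\nu(\omega_0)}\pi\omega$ and $P(\nu>k)\le C\theta^k$. For
$f\ge0$,
\[
E\sum_{0\le j<\nu(\omega_0)}f(T^j\pi\omega)=E\nu\int f\,d\mu .
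\]

(Y2) Let $k\ge0$ and $\omega_i=\omega_i'$ for $|i|\le k$. Start the trajectories of
$\pi\omega$ and $\pi\omega'$ on the same scatterer in the plane. For
$0\le j\le\nu=\nu(\omega_0)$, their $j$-th collisions are with the same scatterer, at
points at most $C\theta^k(\theta^j+\theta^{\nu-j})$ apart.

(Y3) The one-sided shift is a Gibbs--Markov map with full branches. That is, its transfer
operator has the form $\mathcal Lf(\omega)=\sum_ap(a\omega)f(a\omega)$, where $p>0$ and
$|\ln p(a\omega)-\ln p(a\omega')|\le Cd(\omega,\omega')$, with
$d(\omega,\omega')=\theta^{\min\{i\ge0:\ \omega_i\ne\omega_i'\}}$.
\end{theorem}

The following consequences of (Y3) are standard (Aaronson and Denker, 2001). Let
$\|\cdot\|$ be the Lipschitz norm for $d$, and let $g$ depend only on $\omega_0$. After
enlarging $C$, and the rate $\theta<1$ if necessary,
\begin{equation}\label{gap}
\|\mathcal L^kf-Ef\|\le C\theta^k\|f\|,\qquad\|\mathcal L(gf)\|\le CE|g|\,\|f\| .
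\end{equation}
If $B_1$ depends on $(\omega_i)_{i\le0}$ and $B_2$ on $(\omega_i)_{i>k}$, where $k\ge0$,
then
\begin{equation}\label{psi}
|P(B_1\cap B_2)-P(B_1)P(B_2)|\le C\theta^kP(B_1)P(B_2).
\end{equation}

The second result is the growth lemma; see Chernov and Markarian (2006, Chapters 5 and 7)
and, for infinite horizon, also Dolgopyat and Chernov (2009). The \textit{homogeneity
strips} are the sets $(h+1)^{-2}<\pi/2-|\varphi|\le h^{-2}$, for integers $h\ge h_0$,
together with the remaining central strip. An \textit{unstable curve} is the trace of a
flat or diverging incoming front; it is increasing in the coordinates $(r,\varphi)$. A
\textit{standard pair} is an unstable curve $W$ of bounded curvature, contained in one
strip, with a probability density whose logarithm is dynamically H\"older with a fixed
large constant. Uniform $1/3$-H\"older continuity of the logarithm is sufficient, and the
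density is always comparable to $1/|W|$. A \textit{standard family} $\mathcal G$ is a
countable mixture of standard pairs, with weights $m_W$ of sum at most one. We put
$\mathcal Z(\mathcal G)=\sum_Wm_W/|W|$.

\begin{theorem}\label{growth}
Under Condition A, the image of a standard family under $T$, cut at the singularities and
along the strips, is a standard family. There is a constant $C$ such that
$\mathcal Z(T^j\mathcal G)\le C(\mathcal Z(\mathcal G)+1)$ for all $\mathcal G$ and all
$j\ge0$.
\end{theorem}

The first inequality below follows from those of Burkholder and Doob. The second follows
from Theorem 1.6 of Freedman (1975).

\begin{theorem}\label{mart}
Let $M_k=d_1+\dots+d_k$ be a martingale with mean zero. For $1<p\le2$,
$E\max_{k\le n}|M_k|^p\le C_p\sum_{k\le n}E|d_k|^p$. If $|d_k|\le h$ and the sum of the
conditional variances is at most $v$, then for $u>0$,
\[
P\big(\max_{k\le n}|M_k|\ge u\big)\le2\big(ev/(uh)\big)^{u/h}.
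\]
\end{theorem}

The last fact is Esseen's smoothing inequality (Feller, 1971, Chapter XVI).

\begin{lemma}\label{esseen}
Let $\xi$ be a real random variable. Let $g$ be a bounded integrable real function with
integral one and Fourier transform $\hat g$. For $K>0$,
\[
\sup_z\Big|P(\xi>z)-\int_z^\infty g(v)\,dv\Big|
\le\frac1\pi\int_{-K}^{K}\frac{|Ee^{\ii s\xi}-\hat g(s)|}{|s|}\,ds+\frac{C\sup|g|}{K},
\]
where $C$ is an absolute constant.
\end{lemma}

\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aaronson, J. and Denker, M. (2001). Local limit theorems for partial sums of stationary
sequences generated by Gibbs--Markov maps. \textit{Stoch. Dyn.} 1, 193--237.

Armstead, D. N., Hunt, B. R. and Ott, E. (2003). Anomalous diffusion in infinite horizon
billiards. \textit{Phys. Rev. E} 67, 021110.

B\'alint, P., Chernov, N. and Dolgopyat, D. (2017). Convergence of moments for dispersing
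billiards with cusps. \textit{Contemp. Math.} 698.

B\'alint, P. and Gou\"ezel, S. (2006). Limit theorems in the stadium billiard.
\textit{Comm. Math. Phys.} 263, 461--512.

B\'alint, P. and Terhesiu, D. (2024). Generalized law of iterated logarithm for the Lorentz
gas with infinite horizon. arXiv:2403.19582.

Bleher, P. M. (1992). Statistical properties of two-dimensional periodic Lorentz gas with
infinite horizon. \textit{J. Stat. Phys.} 66, 315--373.

Chernov, N. (1999). Decay of correlations and dispersing billiards. \textit{J. Stat. Phys.}
94, 513--556.

Chernov, N. and Markarian, R. (2006). \textit{Chaotic Billiards}. Amer. Math. Soc.

Dettmann, C. P. (2012). New horizons in multidimensional diffusion: the Lorentz gas and the
Riemann Hypothesis. \textit{J. Stat. Phys.} 146, 181--204.

Dolgopyat, D. and Chernov, N. (2009). Anomalous current in periodic Lorentz gases with
infinite horizon. \textit{Russian Math. Surveys} 64, 651--699.

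Feller, W. (1971). \textit{An Introduction to Probability Theory and Its Applications},
Vol. II, 2nd ed. Wiley.

Fouxon, I. and Ditlevsen, P. (2019). Refined central limit theorem and infinite density tail
of the Lorentz gas from L\'evy walk. arXiv:1908.03094.

Freedman, D. A. (1975). On tail probabilities for martingales. \textit{Ann. Probab.} 3,
100--118.

Gou\"ezel, S. and Melbourne, I. (2014). Moment bounds and concentration inequalities for
slowly mixing dynamical systems. \textit{Electron. J. Probab.} 19.

Melbourne, I. (2009). Large and moderate deviations for slowly mixing dynamical systems.
\textit{Proc. Amer. Math. Soc.} 137, 1735--1741.

Melbourne, I., P\`ene, F. and Terhesiu, D. (2021). Local large deviations for periodic
infinite horizon Lorentz gases. arXiv:2108.13748.

Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for dependent regularly
varying sequences. \textit{Probab. Theory Related Fields} 156, 851--887.

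Nagaev, S. V. (1979). Large deviations of sums of independent random variables.
\textit{Ann. Probab.} 7, 745--789.

Peligrad, M., Sang, H., Zhong, Y. and Wu, W. B. (2011). Exact moderate and large deviations
for linear processes. arXiv:1111.0537.

P\`ene, F. and Terhesiu, D. (2021). Sharp error term in local limit theorems and mixing for
Lorentz gases with infinite horizon. \textit{Comm. Math. Phys.} 382. arXiv:2001.02270.

P\`ene, F. and Terhesiu, D. (2023). Strong mixing for the periodic Lorentz gas flow with
infinite horizon. arXiv:2302.04254.

Rozovskii, L. V. (1989). Probabilities of large deviations of sums of independent random
variables with common distribution function in the domain of attraction of the normal law.
\textit{Theory Probab. Appl.} 34.

Sz\'asz, D. and Varj\'u, T. (2007). Limit laws and recurrence for the planar Lorentz process
with infinite horizon. \textit{J. Stat. Phys.} 129, 59--80.

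Vezzani, A., Barkai, E. and Burioni, R. (2019). Single-big-jump principle in physical
modeling. \textit{Phys. Rev. E} 100. arXiv:1804.02932.

Young, L.-S. (1998). Statistical properties of dynamical systems with some hyperbolicity.
\textit{Ann. of Math.} 147, 585--650.

Zamparo, M. (2020). Large fluctuations and transport properties of the L\'evy--Lorentz gas.
arXiv:2010.09083.

Zarfaty, L., Peletskyi, A., Fouxon, I., Denisov, S. and Barkai, E. (2018). Dispersion of
particles in an infinite-horizon Lorentz gas. \textit{Phys. Rev. E} 98, 010101.
\par}

\end{document}
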